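\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{raya}{\medskipamount}{\medskipamount}{}{}{\bfseries}{.--}{ }{}
\theoremstyle{raya}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewenvironment{proof}{\noindent{\bf Proof:}\ }{\hfill$\Box$\par\medskip}

\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Tor}{\operatorname{Tor}}
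\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Logarithmic differential operators and\\ a flatness criterion for free divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

We prove that a reduced hypersurface $Y$ of a complex manifold $X$ is a free divisor if and only if its ring $\cV_0^Y(\cD_X)$ of logarithmic differential operators is flat over $\cO_X$. In fact one vanishing suffices: $Y$ is free at a point as soon as every relation $\sum x_iP_i=0$, between the local coordinates and logarithmic operators, is a combination of the trivial ones. Nothing is assumed about the singularities of $Y$, nor about the generators or the coherence of the ring.

The structure theorem of Calder\'on-Moreno \cite{cal} says that, for a free divisor in the sense of K. Saito \cite{sai}, the monomials in a basis of logarithmic derivations form an $\cO_X$-basis of $\cV_0^Y(\cD_X)$. The theory of logarithmic $\cD$-modules rests on it (see \cite{cmn}). Our result is its converse: free divisors are the only ones for which this ring has a basis of any kind. The weaker property of being generated by derivations has been studied for non-free divisors by Schulze \cite{sch}.

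The closest result that we know is the Cartier--Milnor--Moore theorem of Moerdijk and Mr\v cun \cite{mm}, in which the graded pieces of the filtration are assumed to be projective. Here the first graded piece is the module of logarithmic derivations, so that assumption is what we have to prove. The difficulty is that a relation between derivations might become trivial once operators of higher order are allowed.

The first section fixes the notation and states the classical results that we use.

In the second section we describe the dual of the module of logarithmic operators along an arbitrary divisor. It is a commutative ring, which we call the ring of logarithmic jets.

In the third section we show that an operator commuting with a singular formal power series cannot send an element of its Jacobian ideal to a unit. For convergent series this follows from the theorem of Brian\c con and Maisonobe \cite{bm} that only smooth germs have Bernstein polynomial $s+1$. We need the formal case, and we prove it with the Gauss--Manin connection.

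The fourth section contains the main theorem. We move tangent vectors by translation, as in Cartier's theorem on the smoothness of groups in characteristic zero. This identifies the fibre of the ring of jets with a power series ring over a complete intersection, which plays the role of the orbit of the point. The third section shows that this orbit is smooth, and freeness follows.

The last section is a short complement on the other hypothesis of \cite{cal}, the regularity of the sequence of symbols. It is not necessary for the perversity of $\Omega_X^\bullet(\log Y)$, but it is equivalent to constructibility with arbitrary coherent coefficients.

These results fall short of the strongest converse one could ask for: we do not know whether finite global dimension of $\cV_0^Y(\cD_X)$ forces $Y$ to be free.

\section{Notations and Preliminaries}

Let $X$ be a complex manifold of dimension $n$ and $Y$ a reduced hypersurface. We fix a point of $Y$ and coordinates $x_1,\dots,x_n$ centered at it. We write $\cO$ and $\cD$ for the stalks of $\cO_X$ and $\cD_X$, $f\in\cO$ for a reduced equation of $Y$, and $F^\bullet$ for the filtration by the order. Functions act on operators on the left unless we say otherwise.

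\subsection{Logarithmic operators. Passage to formal series}

We put
$$\Der(\log f)=\{\delta\in\Der_\CC(\cO)\mid \delta(f)\in (f)\},\qquad
\cV=\{P\in\cD\mid P(f^j\cO)\subset f^j\cO,\ j\ge0\}.$$
Thus $\cV$ is the stalk of $\cV_0^Y(\cD_X)$. The divisor is {\it free} at the point if $\Der(\log f)$ is a free $\cO$-module.

Let $R=\CC[[x_1,\dots,x_n]]$, with maximal ideal $\m$ and field of fractions $K$. The series $f$ is still reduced in $R$. Let $D$ and $D_K$ be the rings of operators $\sum a_\alpha\partial^\alpha$ with coefficients in $R$ and in $K$. We define $L$ and $V$ like $\Der(\log f)$ and $\cV$, with $R$ in place of $\cO$. As $f^kF^kD\subset V$, we have $K\otimes_RV=D_K$.

\begin{lemma}\label{formal}
We have $V=R\otimes_\cO\cV$ and $L=R\otimes_\cO\Der(\log f)$. The ring $\cV$ is stable under transposition.
\end{lemma}

\begin{proof}
Let $P$ have order at most $k$. Then $f^{-j}Pf^j$ is a polynomial function of $j$, of degree at most $k$, with values in $f^{-k}F^k\cD$. A meromorphic operator which preserves $\cO$ belongs to $\cD$, as one sees by applying it to monomials. So $P\in\cV$ if and only if $f^{-j}Pf^j\in\cD$ for $0\le j\le k$, and then this holds for every integer $j$. The last condition is stable under transposition. Moreover $F^k\cV$ is the kernel of a linear map between finite $\cO$-modules, and $F^kV$ is the kernel of its completion. The same is true for the derivations.
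\end{proof}

\subsection{Some classical results}

\noindent{\bf (Z)} (Zariski \cite[Lemma 4]{zar}.) Let $A$ be a complete noetherian local $\CC$-algebra, $z$ an element of its maximal ideal, and $\xi$ a derivation with $\xi(z)=1$. Then $A$ is the ring of power series in $z$ over $\ker\xi$.

\medskip
\noindent{\bf (V)} (Ferrand, Vasconcelos \cite{vas}; see \cite[Theorem 19.9]{mat}.) If $I$ is a proper ideal of $R$ and $I/I^2$ is free over $R/I$, then $I$ is generated by a regular sequence.

\medskip
\noindent{\bf (S)} (Scheja and Storch \cite{ss}.) The Jacobian determinant of a system of parameters $g_1,\dots,g_n$ of $R$ does not belong to $(g_1,\dots,g_n)$.

\medskip
\noindent{\bf (B)} (Brieskorn \cite{bri}, Sebastiani \cite{seb}; see \cite{pha} for the microlocal form.) Let $\kappa$ be a field of characteristic zero, and let $G\in(w)^2\subset\kappa[[w_1,\dots,w_q]]$ have finite Milnor number $\mu$. Put
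$$\cG=\kappa[[w]]((\tau^{-1}))\Big/\sum_j\bigl(\partial_{w_j}+\tau\,\partial_{w_j}(G)\bigr)\,\kappa[[w]]((\tau^{-1})).$$
Then $\cG$ has dimension $\mu>0$ over $\kappa((\tau^{-1}))$, and the classes of the elements of $\kappa[[w]]$ generate a $\kappa[[\tau^{-1}]]$-lattice $H$ in it. The operator $\theta=\tau\partial_\tau+\tau G$ has a regular singularity with rational exponents. That is,
$$\cG=\kappa((\tau^{-1}))\otimes_\kappa E,$$
where $E$ is the sum of the generalized eigenspaces of $\theta$ for the eigenvalues in $\mathbb Q\cap[0,1)$.

The references treat $\kappa=\CC$, and the general case follows. By finite determinacy we may take for $G$ a polynomial. It is defined over a subfield that embeds in $\CC$, and the assertions are insensitive to extension of the constants.

\section{Logarithmic jets relative to an arbitrary divisor}

\subsection{The ring of logarithmic jets}

Let $J=K[[h_1,\dots,h_n]]$, and let $t:K\to J$ be the Taylor homomorphism, $t(g)=\sum_\alpha\partial^\alpha(g)h^\alpha/\alpha!$. For $P=\sum a_\alpha\partial^\alpha\in D_K$ and $F\in J$ we put
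$$P\cdot F=\sum t(a_\alpha)\,\partial_h^\alpha F,\qquad \la P,F\ra=(P\cdot F)|_{h=0}.$$
The first formula is a left action of $D_K$ on $J$ by $K$-linear maps. The second is a $K$-bilinear pairing that identifies $J$ with $\Hom_K(D_K,K)$. We have
$$\la PQ,F\ra=\la P,Q\cdot F\ra,\qquad P\cdot t(g)=t(P(g)),\qquad \la P,t(g)\ra=P(g).$$

\begin{definition}
The module of {\it logarithmic jets} is
$$\cP=\{F\in J\mid\la V,F\ra\subset R\}=\Hom_R(V,R).$$
We denote by $\cP_+$ the submodule of jets without constant term.
\end{definition}

The module $\cP$ is stable under the action of $V$, and it is closed in $J$ for the $h$-adic topology. Put $u=t(f)/f$. Since $\la P,u^jt(g)\ra=f^{-j}P(f^jg)$ and $h_i=t(x_i)-x_i$, we have
\begin{equation}\label{dual}
V=\{P\in D_K\mid \la P,R[h,u]\ra\subset R\}.
\end{equation}
In particular $\cP$ contains $u$ and $R[[h]]$, and so it contains $t(R)$.

\begin{proposition}\label{ring}
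For each prime $\p$ of height one of $R$ there is a system of coordinates $\ell=(\ell_1,\dots,\ell_n)$ of $J$ over $K$ such that:
\begin{enumerate}
\item[a)] $V_\p$ is free over $R_\p$, with basis the operators $E_\alpha$ dual to the monomials $\ell^\alpha$;
\item[b)] $t(R_\p)\subset R_\p[[\ell]]$.
\end{enumerate}
Moreover $\cP$ is the intersection of the rings $R_\p[[\ell]]$. Hence it is a subring of $J$.
\end{proposition}

\begin{proof}
If $f\notin\p$ we take $\ell=h$. If $f\in\p$, some derivative of $f$ is not in $\p$, because $f$ is reduced. Say it is the first one. We take $\ell=(u-1,h_2,\dots,h_n)$. Then $(f\ell_1,\ell_2,\dots,\ell_n)$ is a system of coordinates of $R_\p[[h]]$. In both cases
$$R_\p[\ell]\subset R_\p[h,u]\subset R_\p[[\ell]].$$
This gives b). The image of $R[h,u]$ modulo $(h)^{k+1}$ is a finite $R$-module, so (\ref{dual}) can be localized, and a) follows. Thus $\la V,F\ra\subset R_\p$ if and only if $F\in R_\p[[\ell]]$. We conclude because $R=\bigcap R_\p$.
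\end{proof}

A square matrix over $\cP$ with constant term the identity is invertible, by the geometric series. In particular $\cP$ is a local ring.

\subsection{Jets in two steps}

For $Q=\sum a_\alpha\partial^\alpha\in D_K$ and $\Phi\in K[[h,h']]=J[[h']]$ we put
$$Q*\Phi=\sum t(a_\alpha)\,(\partial_{h'}^\alpha\Phi)|_{h'=0}\ \in J.$$
This is $J$-linear in $\Phi$, and $(aQ)*\Phi=t(a)(Q*\Phi)$. There are two ring homomorphisms $J\to J[[h']]$, which send $F=\sum F_\alpha h^\alpha$ to
$$F^\sharp=\sum t(F_\alpha)h'^\alpha\qquad\hbox{and}\qquad F^\Delta=F(h+h').$$
They satisfy
\begin{equation}\label{two}
Q*F^\sharp=t(\la Q,F\ra),\qquad Q*F^\Delta=Q\cdot F.
\end{equation}
We define $\cP^{(2)}=\{\Phi\mid V*\Phi\subset\cP\}$. It contains $FG^\sharp$ and $F^\Delta$ for all $F,G\in\cP$.

We give $\cP$ and $\cP^{(2)}$ the coarsest topologies for which the maps $F\mapsto\la P,F\ra$ and $\Phi\mapsto\la P,Q*\Phi\ra$, with $P,Q\in V$, are continuous. Here $R$ has its $\m$-adic topology.

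\begin{lemma}\label{top}
The module $\cP^{(2)}$ is a subring of $J[[h']]$. The topologies of $\cP$ and $\cP^{(2)}$ are defined by ideals of finite codimension over $\CC$.
\end{lemma}

\begin{proof}
Fix $\p$ and $\ell$ as above. The series $\ell_i^\sharp$ are coordinates of $J[[h']]$ over $J$, and (\ref{two}) gives
$$\Phi=\sum_\alpha(E_\alpha*\Phi)(\ell^\sharp)^\alpha.$$
By Proposition \ref{ring}, $V*\Phi\subset R_\p[[\ell]]$ if and only if $\Phi\in R_\p[[\ell]][[\ell^\sharp]]$. So $\cP^{(2)}$ is an intersection of rings.

The maps $\Phi\mapsto\la P,Q*\Phi\ra$ with $P,Q\in F^kV$ span a finite $R$-module, because $\la P,(aQ)*\Phi\ra=\la Pa,Q*\Phi\ra$. Their common kernel is the ideal
$$\mathfrak a_k=\cP^{(2)}\cap\bigl((h)^{k+1}+(h')^{k+1}\bigr).$$
So they embed $\cP^{(2)}/\mathfrak a_k$ in a finite free $R$-module. By the Artin--Rees lemma, the topology is defined by the ideals $\mathfrak a_k+\m^N\cP^{(2)}$, which have finite codimension. The proof for $\cP$ is the same.
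\end{proof}

\section{Operators commuting with a function}

\subsection{Their action on the Jacobian ideal}

\begin{proposition}\label{key}
Let $S$ be a ring of formal power series in finitely many variables over $\CC$, with maximal ideal $\m_S$. Let $G\in\m_S^2$ be non-zero, and let $\mathfrak j$ be the ideal of its partial derivatives. If a differential operator $P$ of $S$ commutes with the multiplication by $G$, then $P(\mathfrak j)\subset\m_S$.
\end{proposition}

\begin{proof}
Suppose not. Multiplying $P$ on the left by a unit, we have $P(g)=1$ for some $g\in\mathfrak j$.

We first go to a generic point of the critical locus. Let $\q$ be a minimal prime of $\mathfrak j$ and $\widehat S$ the completion of $S_\q$. Recall that $G$ belongs to the radical of $\mathfrak j$. Choose $z_1,\dots,z_d\in S$ inducing a system of parameters of $S/\q$. The field of fractions of $\CC[[z]]$ is contained in $S_\q$, and the residue field is finite over it. By Hensel's lemma it extends to a coefficient field $\kappa$, so that $\widehat S=\kappa[[w_1,\dots,w_q]]$. By the Jacobian criterion, $S_\q/(G)$ is singular exactly at its closed point. By excellence the same is true of $\widehat S/(G)$. So $G\in(w)^2$ has finite Milnor number over $\kappa$, and (B) applies.

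The derivations $\partial/\partial z_k$ of $\CC[[z]]$ extend uniquely to commuting derivations $D_k$ of $\kappa$. We let them act on the coefficients of the elements of $\kappa[[w]]$. A partial derivative $\delta$ of $S$ extends to $\widehat S$, and
$$\delta=\sum_k\delta(z_k)D_k+\sum_j\delta(w_j)\partial_{w_j},$$
because both sides agree on $\CC[[z]]$, hence on $\kappa$, and on $w$. So $P$ defines an element of the ring $\mathcal E$ generated by $\widehat S$, the $D_k$ and the $\partial_{w_j}$. Also $g$ lies in the ideal of $\widehat S$ generated by the $D_k(G)$ and the $\partial_{w_j}(G)$.

We let $\mathcal E$ act on $\widehat S((\tau^{-1}))$ in a twisted way, a derivation $\delta$ acting by $\nabla_\delta=\delta+\tau\delta(G)$. An operator $Q$ then acts by
$$Q+\tau[Q,G]+\frac{\tau^2}{2}[[Q,G],G]+\cdots,$$
so the twisted action of $P$ is its usual action. The operators $\nabla_{D_k}$ commute with $\tau$, with the $\nabla_{\partial_{w_j}}$ and with $\theta$. Hence they act on $\cG$, and they preserve $E$ because the eigenvalues are rational numbers. So they preserve each lattice
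$$\Lambda_N=\tau^N\kappa[[\tau^{-1}]]\,E,\qquad N\in\mathbb Z.$$
As $H$ is a non-zero lattice, there is a least $N$ such that $H\subset\Lambda_N$.

If $b\in\widehat S$ and $\delta$ is one of the $D_k$ or $\partial_{w_j}$, then
$$b\,\delta(G)=\tau^{-1}(\nabla_\delta b-\delta b).$$
Therefore the class of $bg$ belongs to $\Lambda_{N-1}$ for every $b\in\widehat S$. Now take $a\in\widehat S$ and write $aP=\sum\partial_w^\alpha D^\beta a_{\alpha\beta}$, with the functions on the right. In $\cG$ we obtain
$$[a]=[aP(g)]=\sum_\beta\nabla_D^\beta\,[a_{0\beta}\,g]\ \in\Lambda_{N-1}.$$
So $H\subset\Lambda_{N-1}$, which contradicts the choice of $N$.
\end{proof}

\section{The converse of the Structure Theorem}

In \ref{fibre} and \ref{orbit} we assume that $\Tor_1^R(\CC,V)=0$.

\subsection{The fibre of the ring of jets}\label{fibre}

Let $(e_b)_{b\in B}$ be elements of $V$ inducing a basis of $V/\m V$. By the local criterion of flatness \cite[Theorem 22.3]{mat}, $V/\m^NV$ is flat over the artinian ring $R/\m^N$. So the $e_b$ are a basis of it for every $N$. As $R$ is complete, the map
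$$\cP\longrightarrow R^B,\qquad F\mapsto(\la e_b,F\ra)_b,$$
is an isomorphism of topological $R$-modules onto the product. Hence $\cP$ is flat over $R$ and $\m$-adically complete, and for every ideal $\mathfrak a$ of $R$ we have
\begin{equation}\label{content}
\mathfrak a\cP=\{F\in\cP\mid\la V,F\ra\subset\mathfrak a\}.
\end{equation}
We consider the local ring
$$A=\cP/\m\cP=\Hom_\CC(V/\m V,\CC).$$
By Lemma \ref{top} it is a projective limit of finite local $\CC$-algebras. We write $F(Q)$ for the value of $F\in A$ at $Q\in V$. The residue map is $F\mapsto F(1)$. From now on $A$ is an $R$-algebra through $t$.

Let $T$ be the space of continuous derivations $A\to\CC$. Like any continuous linear form on $A$, an element of $T$ is the evaluation at some $P\in V$. Composition with $t$ gives a map $T\to(\m/\m^2)^*$, and we denote its kernel by $T^0$.

\begin{lemma}\label{dense}
The finite sums of products $FG^\sharp$, with $F,G\in\cP$, form a dense subring of $\cP^{(2)}$.
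\end{lemma}

\begin{proof}
Let $(G_b)$ be the family in $\cP$ dual to $(e_b)$. Given $\Phi\in\cP^{(2)}$ and a finite set $B'\subset B$, put
$$\Phi_{B'}=\sum_{b\in B'}(e_b*\Phi)\,G_b^\sharp.$$
Fix $Q\in V$ and $N$. For every large enough $B'$, the operator $Q'=Q-\sum_{b\in B'}\la Q,G_b\ra e_b$ belongs to $\m^NV$. Then, by (\ref{two}),
$$Q*(\Phi-\Phi_{B'})=Q'*\Phi\ \in\ t(\m^N)\cP\subset(\m\cP+\cP_+)^N.$$
An element of $F^kV$ sends the last ideal into $\m^{N-k}$ when $N\ge k$. So $\Phi_{B'}$ tends to $\Phi$.
\end{proof}

\begin{proposition}\label{transl}
Let $v\in T^0$ be the evaluation at $P\in V$. The formula
$$(\xi F)(Q)=F(PQ)$$
defines an $R$-linear derivation $\xi$ of $A$, and $(\xi F)(1)=v(F)$.
\end{proposition}

\begin{proof}
Let $\varepsilon^2=0$, and let $\psi:\cP\to\CC[\varepsilon]$ be the continuous homomorphism
$$\psi(F)=\overline F(1)+\varepsilon v(\overline F),$$
where the bar denotes the class in $A$. For $a\in R$ we have $\psi(a)=a(0)$. We also have $\psi(t(a))=a(0)$, because $v\in T^0$. So, for $\Phi\in\cP^{(2)}$, the map $Q\mapsto\psi(Q*\Phi)$ vanishes on $\m V$. It defines an element $\Theta(\Phi)$ of $A[\varepsilon]$, and $\Theta$ is continuous.

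By (\ref{two}) we have $\Theta(FG^\sharp)=\psi(F)\overline G$. Thus $\Theta$ is multiplicative on the subring of Lemma \ref{dense}. By Lemma \ref{top} and continuity, it is a ring homomorphism on all of $\cP^{(2)}$.

Hence $F\mapsto\Theta(F^\Delta)$ is a ring homomorphism $\cP\to A[\varepsilon]$. It vanishes on $\m\cP$, and
$$\Theta(F^\Delta)(Q)=\psi(Q\cdot F)=\overline F(Q)+\varepsilon\,\overline F(PQ).$$
This says that $\xi$ is well defined and is a derivation. Finally, for $g\in R$ we have $(\xi\,t(g))(Q)=v(t(Q(g)))=0$.
\end{proof}

\begin{proposition}\label{noeth}
We have $\dim T^0\le n$. The ring $A$ is a complete noetherian local ring, with tangent space $T$.
\end{proposition}

\begin{proof}
Let $v_1,\dots,v_e\in T^0$ be independent. They are the evaluations at operators $P_1,\dots,P_e\in F^cV$, for some $c\ge 1$. Let $\xi_1,\dots,\xi_e$ be the associated derivations. Choose $z_1,\dots,z_e\in\cP_+$ with $v_i(\overline z_j)=\delta_{ij}$. For $F\in A$ we have
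$$F(P_{i_1}\cdots P_{i_k})=(\xi_{i_k}\cdots\xi_{i_1}F)(1).$$
By Leibniz's rule, the class of $\la P^\alpha,z^\beta\ra$ modulo $\m$ is $0$ if $|\beta|>|\alpha|$, and is $\alpha!\,\delta_{\alpha\beta}$ if $|\beta|=|\alpha|$. So the matrix $(\la P^\alpha,z^\beta\ra)_{|\alpha|,|\beta|\le k}$ is invertible. Hence the monomials $P^\alpha$ with $|\alpha|\le k$ are independent over $R$. As they belong to $F^{ck}D$,
$$\binom{k+e}{e}\le\binom{ck+n}{n}\qquad\hbox{for every }k.$$
It follows that $e\le n$, and so $N=\dim T$ is finite.

Take $N$ elements of the maximal ideal of $A$ dual to a basis of $T$. They generate the quotient of $A$ by any open ideal. The resulting map $\CC[[Z_1,\dots,Z_N]]\to A$ is continuous with dense image, and it is onto by linear compactness. This proves the second assertion.
\end{proof}

\begin{corollary}\label{split}
Let $I=\{g\in R\mid Q(g)\in\m\hbox{ for all }Q\in V\}$. Then $I$ is a proper ideal, it is stable under $V$, and it contains $f$. With $e=\dim T^0$, there is an isomorphism of $R$-algebras
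$$A\simeq(R/I)[[Z_1,\dots,Z_e]].$$
\end{corollary}

\begin{proof}
The set $I$ is the kernel of $t:R\to A$, and the first assertions are clear. Take a basis $v_1,\dots,v_e$ of $T^0$, with $\xi_i$ and $z_i$ as in the last proof. We regard the $z_i$ as elements of $A$.

Dividing $\xi_1$ by a unit, we may assume that $\xi_1(z_1)=1$. By (Z), $A$ is a power series ring over the $R$-subalgebra $\ker\xi_1\simeq A/(z_1)$. The derivations $\xi_i-\xi_i(z_1)\xi_1$, for $i\ge2$, descend to $A/(z_1)$, and their values on $z_2,\dots,z_e$ still form the identity matrix at the closed point. By induction, $A$ is a power series ring in $e$ variables over the $R$-algebra $A'=A/(z_1,\dots,z_e)$.

The tangent space of $A'$ is a complement of $T^0$ in $T$, so it embeds in $(\m/\m^2)^*$. Hence $R\to A'$ is onto, and its kernel is $I$.
\end{proof}

\subsection{Smoothness of the fibre}\label{orbit}

Let $g=(g_1,\dots,g_c)$ be a minimal system of generators of $I$, written as a column. We have $c\ge1$. As $I$ is stable under $V$, (\ref{content}) gives a square matrix $M$ over $\cP$ such that
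\begin{equation}\label{matrix}
t(g)=Mg.
\end{equation}
Its constant term $M_0$ satisfies $M_0g=g$. Replacing $M$ by $M-M_0+1$, we may assume that $M_0=1$. Then $M$ is invertible, and $M^{-1}-1$ has its entries in $\cP_+$.

\begin{lemma}\label{ci}
The sequence $g_1,\dots,g_c$ is regular.
\end{lemma}

\begin{proof}
Let $a$ be a row over $R$ with $ag=0$. By (\ref{matrix}), the row $F=t(a)M$ satisfies $Fg=0$. So $\sum_j\la Q,F_j\ra g_j=0$ for every $Q\in V$, and $\la Q,F_j\ra\in\m$ by the minimality of $g$. Thus $F$ vanishes in $A$. As $M$ is invertible, so does $t(a)$, which means that the entries of $a$ belong to $I$. Hence $I/I^2$ is free over $R/I$, and we apply (V).
\end{proof}

\begin{proposition}\label{smooth}
The rings $R/I$ and $A$ are regular.
\end{proposition}

\begin{proof}
By Corollary \ref{split} it is enough to prove that the differentials $dg_i(0)$ are independent. Suppose that $\sum y_i^0\,dg_i(0)=0$ for a non-zero row $y^0\in\CC^c$. As in \cite{mus}, we introduce a row of new variables $y$ and the function $G=\sum y_ig_i$. It is not zero, and it vanishes to order at least two at $(0,y^0)$.

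Let $\rho:R[y]\to\cP[y]$ be the homomorphism that extends $t$ and sends $y$ to $yM^{-1}$. By (\ref{matrix}), $\rho(G)=G$. Extend the pairing $R[y]$-linearly, and for $P\in V$ put
$$P'(\varphi)=\la P,\rho(\varphi)\ra,\qquad\varphi\in R[y].$$
With $\eta=y(M^{-1}-1)$, Taylor's formula gives
$$P'=\sum_{\alpha,\beta}\frac{\la P,h^\alpha\eta^\beta\ra}{\alpha!\,\beta!}\;\partial_x^\alpha\partial_y^\beta .$$
The sum is finite, because $\eta$ has no constant term in $h$. So $P'$ is a differential operator with coefficients in $R[y]$. It commutes with $G$, because $\rho(G)=G$.

We apply Proposition \ref{key} in $\CC[[x,y-y^0]]$. For every $k$, the function $P'(\partial_{x_k}G)$ vanishes at $(0,y^0)$. In other words,
$$\bigl\la P,\ y^0M^{-1}\,t(\partial_{x_k}g)\bigr\ra\in\m\qquad\hbox{for all }P\in V.$$
So, in $A$, the row $y^0M^{-1}$ annihilates the Jacobian matrix of $g$. One entry of this row is a unit. Therefore all the $c\times c$ minors of the Jacobian matrix vanish in $A$, that is, they belong to $I$.

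By Lemma \ref{ci} we can complete $g$ to a system of parameters of $R$. By Laplace's expansion its Jacobian determinant belongs to $I$. This contradicts (S).
\end{proof}

\subsection{The flatness criterion}

\begin{theorem}\label{main}
Let $Y$ be any reduced hypersurface of a complex manifold, and let $\cV$ be the ring of logarithmic differential operators at a point of $Y$. The following conditions are equivalent:
\begin{enumerate}
\item[a)] $Y$ is free at that point.
\item[b)] $\cV$ is a free $\cO$-module.
\item[c)] $\cV$ is a flat $\cO$-module.
\item[d)] $\Tor_1^\cO(\CC,\cV)=0$. That is, if $P_1,\dots,P_n\in\cV$ and $\sum x_iP_i=0$, there are $P_{ij}=-P_{ji}\in\cV$ with $P_i=\sum_jx_jP_{ij}$.
\end{enumerate}
The same holds for the structure of right $\cO$-module.
\end{theorem}

\begin{proof}
The implication a) $\Rightarrow$ b) is the structure theorem \cite[Theorem 2.1.4]{cal}, and b) $\Rightarrow$ c) $\Rightarrow$ d) are clear. The two forms of d) agree because the Koszul complex resolves $\CC$. Transposition exchanges the left and right structures, by Lemma \ref{formal}.

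Assume d). By Lemma \ref{formal} and flat base change, $\Tor_1^R(\CC,V)=0$. So $A$ is regular, by Proposition \ref{smooth}. Choose $z_1,\dots,z_N\in\cP_+$ inducing a regular system of parameters of $A$. As $\cP$ is $h$-adically closed, we have a homomorphism
$$\pi:R[[Z_1,\dots,Z_N]]\longrightarrow\cP,\qquad Z_i\mapsto z_i,$$
which sends $R$ to the constant series. It is an isomorphism modulo $\m$. It is onto because both sides are $\m$-adically complete. As $\cP$ is flat over $R$, we have $\ker\pi=\m\ker\pi$. By Nakayama's lemma $\pi$ is an isomorphism.

Let $(z)$ be the ideal of $\cP$ generated by the $z_i$. We write
$$h_k\equiv\sum_ia_{ki}z_i,\qquad u-1\equiv\sum_ib_iz_i\pmod{(z)^2},$$
with $a_{ki},b_i\in R$, and we put $\delta_i=\sum_ka_{ki}\partial_{x_k}$. We have
$$f\,(u-1)=t(f)-f\equiv\sum_k\partial_{x_k}(f)\,h_k\pmod{(z)^2}.$$
Comparing the coefficients of $z_i$, we obtain $\delta_i(f)=b_if$. So $\delta_i\in L$.

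Now let $\delta\in L$. The form $\la\delta,\cdot\ra$ vanishes on $(z)^2\subset(h)^2$, so
$$\delta(x_k)=\la\delta,h_k\ra=\sum_ia_{ki}\la\delta,z_i\ra.$$
Therefore
$$\delta=\sum_i\la\delta,z_i\ra\,\delta_i,$$
and the coefficients belong to $R$ because $z_i\in\cP$. Thus $L$ is a direct summand of $R^N$, and it is free. By Lemma \ref{formal}, so is $\Der(\log f)$.
\end{proof}

\begin{corollary}
Each of the following conditions is equivalent to $Y$ being a free divisor:
\begin{enumerate}
\item[a)] The induction functor $\cV_0^Y(\cD_X)\otimes_{\cO_X}-$ is exact.
\item[b)] The sheaf $F^k\cV_0^Y(\cD_X)$ is locally free for infinitely many $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both hold for a free divisor, by the structure theorem. Each of them implies that the stalks of $\cV_0^Y(\cD_X)$ are flat.
\end{proof}

\section{Constructibility of the logarithmic complexes}

\subsection{The Koszul condition}

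In this section $Y$ is a free divisor. It is called {\it Koszul} if the symbols of a local basis $\delta_1,\dots,\delta_n$ of logarithmic derivations form a regular sequence. Equivalently, the subset $\Sigma\subset T^*X$ where these symbols vanish has dimension $n$. Recall from \cite{cal} that a left $\cV_0^Y(\cD_X)$-module $\cM$ is an $\cO_X$-module with an integrable logarithmic connection, and that it has a logarithmic de Rham complex $\Omega_X^\bullet(\log Y)(\cM)$.

\begin{proposition}\label{koszul}
The free divisor $Y$ is Koszul if and only if $\Omega_X^\bullet(\log Y)(\cM)$ is constructible for every $\cO_X$-coherent left $\cV_0^Y(\cD_X)$-module $\cM$ defined on an open subset of $X$.
\end{proposition}

\begin{proof}
The direct implication is the argument of \cite[\S4]{cal}, with coefficients. The complex is $\mathcal K^\bullet\otimes^{\bf L}_{\cD_X}\cO_X$, where $\mathcal K^p=\Omega_X^p(\log Y)(\cM)\otimes_{\cO_X}\cD_X$. For the filtration by the order, the graded complex of $\mathcal K^\bullet$ is the Koszul complex of the symbols of the $\delta_i$ on $\cM\otimes_{\cO_X}{\rm Gr}\,\cD_X$. Its cohomology is supported on $\Sigma$. If $Y$ is Koszul, $\mathcal K^\bullet$ has holonomic cohomology, and we apply Kashiwara's constructibility theorem \cite{kas}.

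Suppose that $\dim\Sigma>n$. Let $X_r$ be the analytic set where the logarithmic derivations have rank at most $r$. Over $X_r\setminus X_{r-1}$ the fibres of $\Sigma$ have dimension $n-r$. So, for some $r$, there is a point $p\notin X_{r-1}$ at which $X_r$ is smooth of dimension greater than $r$. Integrating $r$ logarithmic derivations that are independent at $p$, we obtain near $p$ a decomposition (cf. \cite[\S3]{sai})
$$(X,Y)=\CC^r\times(X',Y'),\qquad X_r=\CC^r\times Z.$$
Here $Y'$ is free, $Z$ is smooth of positive dimension, and all the logarithmic derivations along $Y'$ vanish on $Z$.

So $\mathfrak g=\Der(\log Y')\otimes\cO_Z$ is a locally free sheaf of $\cO_Z$-Lie algebras. The adjoint action makes $\cM'=\bigwedge^{n-r}\mathfrak g$ a module with an integrable logarithmic connection. Its logarithmic de Rham complex is the Chevalley--Eilenberg complex of $\mathfrak g$ with coefficients in $\cM'$. The last differential is zero, because the trace of the adjoint action on $\cM'$ cancels the one on the forms of top degree. Hence the cohomology in degree $n-r$ is $\cO_Z$, whose stalks have infinite dimension.

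Let $\cM$ be the inverse image of $\cM'$ by the projection onto $X'$. Pull-back of forms and restriction to $\{0\}\times X'$ show that, at $p$, the complex of $\cM'$ is a direct summand of the complex of $\cM$. So the latter is not constructible.
\end{proof}

\begin{remark}
The free divisor $xy(x+y)(y+zx)=0$ of $\CC^3$ is not Koszul, and yet $\Omega_X^\bullet(\log Y)$ is perverse \cite[\S4]{cal}. Its logarithmic derivations vanish on the $z$-axis, and the last proof gives a module supported on this axis whose complex is not constructible. So the two hypotheses of \cite{cal} are the exact ones for a theory with coefficients: freeness for the exactness of induction, and the Koszul condition for constructibility.
\end{remark}

\end{document}
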